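\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent\underline{Proof}\quad}
\newcommand{\fin}{$\;\diamond$\par\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{\bf Capture and Escape of Relativistic Diffusions:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Franchi and Le Jan on the relativistic diffusion in Schwarzschild space. Almost surely the particle is captured in finite proper time or escapes to infinity, each outcome has positive probability, and escape takes place in a limiting direction at the speed of light. The alternative between capture and escape is read off from a single bounded submartingale, an explicit function of the rate at which the particle recedes from the photon sphere.
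\end{abstract}

\section{Introduction}

The Lorentz-invariant diffusion of Minkowski space is due to Dudley [D1], who also studied its long-time behavior [D2]. Franchi and Le Jan [F-LJ1] extended it to Lorentz manifolds, and determined its fate outside a spherical body of Schwarzschild radius $R$. Their result ([F-LJ1], Theorem 2) is Theorem \ref{the.main} below. It appears again as Theorem 2 of the expanded article [F-LJ2], where its proof is described as rather long. We know of no proof other than theirs.

The main difficulty is to exclude that the particle stays forever near the photon sphere $\{r=3R/2\}$, with ever larger energy and angular momentum. In [F-LJ1] this takes six steps: a bounded trajectory is shown to converge to that sphere, and a chain of integral estimates, weighted by powers of the angular momentum, then yields a contradiction. The limiting direction is obtained from the convergence of parallel transport and the asymptotics of hyperbolic Brownian motion.

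Our argument starts from the process
$$ Y:=\operatorname{sign}(r-3R/2)\;\dot r\, . $$
The angular momentum can only push $Y$ upwards, and a crossing of the photon sphere can only make $Y$ jump upwards. So the angular momentum can be discarded, and need never be estimated. What remains is a one-dimensional computation, which gives a bounded increasing function $f$ such that $f(Y)$ is a submartingale. Its convergence shows at once that $\dot r\to+\infty$ unless the particle is captured. The same submartingale gives the positivity of both probabilities. Once $\dot r\to+\infty$ is known, the limiting direction follows from It\^o's formula for the velocity divided by the energy.

Several ingredients are borrowed. The equations for the energy and the radial velocity are those of [F-LJ1]. That paper already uses $(r-3R/2)\,\dot r$ and related products, a supermartingale depending on $\dot r$ alone to obtain positive probabilities, and the integral bound \eqref{eq.int} below. Radial multipliers which change sign at the photon sphere are also the basis of Morawetz estimates; see [A-B-J] and [B] for the Vlasov equation. Our contribution is to take the multiplier discontinuous, and to compose with a function $f$ which works in the whole exterior region.

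In Section \ref{sec.gen} we recall the definition of the diffusion. In Section \ref{sec.S} we derive its equations in Schwarzschild space, then state and prove the theorem. No result of [F-LJ1] or [F-LJ2] is assumed.

\section{The diffusion on a Lorentz manifold}\label{sec.gen}

Let $(\M,g)$ have signature $(+,-,-,-)$, let $\sigma\neq0$, and let $w^1,w^2,w^3$ be independent real Brownian motions. Consider the Stratonovich system for a pseudo-orthonormal frame $(e_0,\dots,e_3)$ at a moving point $\xi_s$:
$$ (*)\qquad \dot\xi=e_0\,,\qquad \nabla e_0=\sigma\sum_{j=1}^3e_j\circ dw^j\,,\qquad \nabla e_j=\sigma\,e_0\circ dw^j\quad(1\le j\le3)\,. $$
Here $\nabla$ is the covariant differential, and the dot is the derivative in the proper time $s$. The coefficients are smooth, so $(*)$ has a unique maximal solution, which is a Markov process ([I-W], Chapter V). We call $D$ its lifetime. The \emph{relativistic diffusion} of [F-LJ1] is its projection $(\xi_s,\dot\xi_s)$ on the unit tangent bundle $T^1\M$. This projection has compact fibers. Hence, if $D<\infty$, the path $(\xi_s,\dot\xi_s)_{s<D}$ lies in no compact subset of $T^1\M$.

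\begin{lem}\label{lem.form}
For any smooth $1$-form $\alpha$ there is a local martingale $M^\alpha$ such that
$$ d\big[\alpha(\dot\xi)\big]=(\nabla_{\dot\xi}\alpha)(\dot\xi)\,ds+\tfrac32\sigma^2\alpha(\dot\xi)\,ds+dM^\alpha , $$
and $\;d\langle M^\alpha,M^\beta\rangle=\sigma^2\big(\alpha(\dot\xi)\beta(\dot\xi)-g^{-1}(\alpha,\beta)\big)\,ds$. The term $(\nabla_{\dot\xi}\alpha)(\dot\xi)$ is the derivative of $\alpha(\dot\xi)$ along the geodesic flow.
\end{lem}

\pf By $(*)$, $\;d[\alpha(e_0)]=(\nabla_{e_0}\alpha)(e_0)\,ds+\sigma\sum_j\alpha(e_j)\circ dw^j$, and $\alpha(e_j)$ has martingale part $\sigma\int\alpha(e_0)\,dw^j$. So each of the three Stratonovich integrals contributes the drift $\frac12\sigma^2\alpha(e_0)$. Set $M^\alpha:=\sigma\sum_j\int\alpha(e_j)\,dw^j$, and use $g^{-1}=e_0\otimes e_0-\sum_je_j\otimes e_j$. \fin

We recall two standard facts about a continuous local martingale $N$ on $[0,D[$ with $N_0=0$. The first holds because $N$ is a time-changed Brownian motion ([R-Y], Section V.1). The second follows by localization and Fatou's lemma.

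\begin{itemize}
\item[(M1)] $N_s$ has a finite limit $N_D$ as $s\nearrow D$, almost surely on the event where $N$ is bounded above, or $N$ is bounded below, or $\langle N\rangle$ is bounded.
\item[(M2)] If $N$ is bounded above by a constant, then $\E(N_\tau)\ge0$ for every stopping time $\tau\le D$.
\end{itemize}

\section{The case of the Schwarzschild space}\label{sec.S}

Fix $R>0$. For $x\in\R^3$ write $r:=|x|$, $\theta:=x/r$ and $h:=1-R/r$. The Schwarzschild space is
$$ \M:=\{\xi=(t,x)\in\R\times\R^3\mid r>R\}\,,\qquad g:=h\,dt^2-h^{-1}dr^2-r^2|d\theta|^2 . $$
Multiplying $s,t,x,R$ by $\sigma^2$ reduces $(*)$ to the case $\sigma=1$, by Brownian scaling, and changes no velocity. \emph{In all computations we therefore take $\sigma=1$.} Set
$$ v:=\dot x\,,\qquad T:=\dot r=\theta\cdot v\,,\qquad q:=|v|^2-T^2\ge0\,,\qquad a:=h\,\dot t\, . $$
Thus $a$ is the energy and $r^2q=|x\wedge v|^2$ is the squared angular momentum. Note that $\dot\theta\cdot v=q/r$. The relation $g(\dot\xi,\dot\xi)=1$ reads
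\begin{equation}\label{eq.norm}
a^2=T^2+h\,(1+q)\,,\qquad\hbox{whence}\qquad h\,(1+|v|^2)\le a^2\le1+|v|^2 .
\end{equation}
In particular $a$ never vanishes. By the symmetry $t\mapsto-t$ we may assume $a>0$. Then $|T|\le a$ and $\dot t=a/h\ge1$.

\begin{prop}\label{pr.sde}
On $[0,D[$ we have
\begin{align}
da&=\tfrac32\,a\,ds+dM^a ,\label{eq.a}\\
dv&=\tfrac32\,v\,ds-\frac{R}{2r^2}\,(1+3q)\,\theta\,ds+dM ,\label{eq.v}\\
dT&=\tfrac32\,T\,ds+\Big(1-\frac{3R}{2r}\Big)\frac qr\,ds-\frac{R}{2r^2}\,ds+dM^T ,\label{eq.T}
\end{align}
where the local martingales $M^a$, $M$ (with values in $\R^3$) and $M^T=\int\theta\cdot dM$ satisfy
$$ d\langle M^a\rangle=(a^2-h)\,ds\,,\qquad d\langle M^a,M\rangle=a\,v\,ds\,, $$
$$ d\langle M\rangle=(v\otimes v+A)\,ds\,,\qquad d\langle M^T\rangle=(T^2+h)\,ds\,. $$
The matrix $A:=I-\frac Rr\,\theta\otimes\theta$ has eigenvalues $h,1,1$.
\end{prop}

\pf Apply Lemma \ref{lem.form} to the forms $h\,dt$, $dx^i$ and $dr$. The brackets come from
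$$ g^{-1}(h\,dt,h\,dt)=h\,,\qquad g^{-1}(dt,dx^i)=0\,,\qquad g^{-1}(dx^i,dx^j)=-A^{ij} . $$
It remains to differentiate $a,v,T$ along the geodesic flow. By the symmetries of $g$, this flow preserves $a$ and $x\wedge v$. So $\dot v$ is parallel to $\theta$, and $\dot q=-2Tq/r$. Differentiating the identity in \eqref{eq.norm} gives $\dot T=(1-\frac{3R}{2r})\frac qr-\frac R{2r^2}$ where $T\ne0$, hence everywhere by continuity. Finally $\theta\cdot\dot v=\dot T-\frac qr=-\frac R{2r^2}(1+3q)$. \fin

The next lemma identifies $D$ with the hitting time of the central body, and contains all we need about the energy.

\begin{lem}\label{lem.a}
Almost surely, $\int_0^D ds/a_s<\infty$, and if $D<\infty$ then $r_s\to R$ as $s\nearrow D$.
\end{lem}

\pf By \eqref{eq.a},
\begin{equation}\label{eq.inv}
d\Big(\frac1a\Big)=-\Big(\frac12+\frac h{a^2}\Big)\frac{ds}a-\frac{dM^a}{a^2}\, .
\end{equation}
The martingale part of $1/a$ is thus at least $-1/a_0+\frac12\int_0^s d\ell/a_\ell$. It converges by (M1), which proves the first claim.

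The positive local martingale $e^{-3s/2}a_s$ converges too. So on $\{D<\infty\}$ the processes $a$ and $T$ are bounded, and $r_s$ has a finite limit. If this limit exceeded $R$, then $h$ would be bounded away from $0$, and $v$ and $\dot t$ would be bounded by \eqref{eq.norm}. The path would stay in a compact subset of $T^1\M$, which is impossible. \fin

\begin{theo}[Franchi and Le Jan]\label{the.main}
Let $R>0$ and $\sigma\ne0$, and start the diffusion from any point of $T^1\M$.

\noindent 1) Almost surely, either $D<\infty$ and $r_s\to R$ as $s\nearrow D$, or $D=\infty$ and $r_s\to\infty$ as $s\to\infty$ (equivalently, as $t_s\to\infty$). In the second case we even have $\dot r_s\to+\infty$.

\noindent 2) Each of these two cases has positive probability.

\noindent 3) Almost surely on $\{D=\infty\}$, there is a random unit vector $\theta_\infty\in\Sph^2$ such that
$$ \lim_{s\to\infty}\theta_s=\lim_{s\to\infty}\frac{x_s}{t_s}=\lim_{s\to\infty}\frac{dx_s}{dt_s}=\theta_\infty\, . $$
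That is, the particle escapes in the direction $\theta_\infty$, and its speed tends to $1$, the speed of light.
\end{theo}

The proof rests on the following lemma. Set $\e_s:=1$ if $r_s>3R/2$ and $\e_s:=-1$ otherwise, and let $Y_s:=\e_sT_s$. Define
$$ \lambda:=\frac3R+21R\,,\qquad f(y):=\int_0^y\frac{e^{\lambda\arctan z}}{(1+z^2)^{3/2}}\,dz\, . $$
The function $f$ is bounded, $f'>0$, and $\;f''(y)/f'(y)=(\lambda-3y)/(1+y^2)$.

\begin{lem}\label{lem.key}
On $[0,D[$ we have
\begin{equation}\label{eq.key}
f(Y_s)=f(Y_0)+N_s+\frac1{6R}\int_0^sf'(Y_\ell)\,d\ell+B_s\,,
\end{equation}
where $N:=\int\e f'(Y)\,dM^T$ is a continuous local martingale, $B$ is non-decreasing, and $N_0=B_0=0$. In particular $N\le2\sup|f|$.
\end{lem}

\pf $(i)$ \emph{The drift on each side of the photon sphere.} For a fixed sign $\e=\pm1$, write $y=\e T$. By \eqref{eq.T} and It\^o's formula,
$$ df(\e T)=\e f'(y)\,dM^T+\tfrac12f'(y)\,\Gamma^\e\,ds\,, $$
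where
\begin{align*}
\Gamma^\e&=2\e\Big(1-\frac{3R}{2r}\Big)\frac qr-\frac{\e R}{r^2}+3y+(y^2+h)\,\frac{\lambda-3y}{1+y^2}\\
&=2\e\Big(1-\frac{3R}{2r}\Big)\frac qr+\Big(\lambda h-\frac{\e R}{r^2}\Big)+(1-h)\,\frac{\lambda y^2+3y}{1+y^2}\, .
\end{align*}
Evaluate the last line at time $s$, with $\e=\e_s$. The first term is non-negative. The second is at least $\frac4{9R}$: if $r\le3R/2$ it is at least $R/r^2$, and if $r>3R/2$ it is at least $\frac\lambda3-\frac4{9R}$. The third is at least $-\frac9{4\lambda}\ge-\frac1{9R}$, since $\lambda y^2+3y\ge-\frac9{4\lambda}$. Hence
\begin{equation}\label{eq.drift}
\Gamma_s^{\e_s}\ge\frac1{3R}\, .
\end{equation}

$(ii)$ \emph{The crossings.} Let $\chi$ be smooth and non-decreasing, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$. Set
$$ \chi^n:=\chi\big(n(r-3R/2)\big)\,,\qquad F^n:=\chi^nf(T)+(1-\chi^n)f(-T)\, . $$
The process $\chi^n$ is $C^1$ in $s$, and $\dot\chi^n$ is a non-negative multiple of $T$. Since $f$ is increasing, the process
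$$ F^n_s-F^n_0-\int_0^s\chi^n\,df(T)-\int_0^s(1-\chi^n)\,df(-T)=\int_0^s\big(f(T)-f(-T)\big)\,\dot\chi^n\,d\ell $$
is non-decreasing. As $n\to\infty$, we have $\chi^n_s\to1_{\{\e_s=1\}}$ and $F^n_s\to f(Y_s)$ for every $s<D$. By dominated convergence for stochastic integrals ([R-Y], Section IV.2), the two integrals on the left converge locally uniformly on $[0,D[$, almost surely along a subsequence. Therefore
$$ f(Y_s)-f(Y_0)-N_s-\frac12\int_0^sf'(Y_\ell)\,\Gamma_\ell^{\e_\ell}\,d\ell $$
is non-decreasing, and \eqref{eq.key} follows from \eqref{eq.drift}. \fin

\noindent\underline{Proof of Theorem \ref{the.main}}\quad The three assertions are taken in order.

\medskip
1) \emph{On $\{D=\infty\}$, the radial velocity tends to $+\infty$.}

\smallskip
The case $D<\infty$ is settled by Lemma \ref{lem.a}, so we work on $\{D=\infty\}$. Being bounded above, $N$ converges by (M1). The last two terms of \eqref{eq.key} are then bounded and non-decreasing, so they converge as well. Thus $f(Y_s)$ converges, and $\int_0^\infty f'(Y_s)\,ds<\infty$.

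The first fact shows that $Y_s$ has a limit in $[-\infty,+\infty]$, and the second that this limit is not finite. So $|T_s|=|Y_s|\to\infty$. Now $T=\dot r$ is continuous, and cannot tend to $-\infty$ because $r>R$. Hence $T_s\to+\infty$ and $r_s\to\infty$. Finally $t_s\to\infty$, since $\dot t\ge1$.

\bigskip
2) \emph{Capture and escape are both possible.}

\smallskip
$(i)$ \emph{Escape has positive probability if $r_0>3R/2$ and $T_0>0$. Capture has positive probability if $r_0<3R/2$ and $T_0<0$.}

\smallskip
In both cases $Y_0>0$. Let $\tau:=D\wedge\inf\{s<D\mid T_s=0\}$. On $\{\tau<D\}$, \eqref{eq.key} gives $N_\tau\le f(0)-f(Y_0)<0$. Since $\E(N_\tau)\ge0$ by (M2), we must have $\PP(\tau=D)>0$. On $\{\tau=D\}$ the radius is increasing in the first case and decreasing in the second. By 1), this means escape and capture respectively.

\smallskip
$(ii)$ \emph{For any initial condition and any non-empty open set $O\subset\{r>R\}\times\R^3$, we have $\PP\big(D>1,\ (x_1,v_1)\in O\big)>0$.}

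\smallskip
This is an elementary case of the support theorem [S-V], for which we give the classical barrier argument. Choose a smooth path $\gamma:[0,1]\to\{r>R\}$ with $(\gamma_0,\dot\gamma_0)=(x_0,v_0)$ and $(\gamma_1,\dot\gamma_1)\in O$. For $0<\delta<\min|\gamma|-R$, set
$$ \rho_s:=\delta^2-|v_s-\dot\gamma_s|^2,\qquad \tau:=1\wedge D\wedge\inf\{s\mid\rho_s=0\}\, . $$
Before $\tau$ we have $|v-\dot\gamma|\le\delta$, hence $|x-\gamma|\le\delta$. So $(x,v)$ stays in a fixed compact subset of $\{r>R\}\times\R^3$, and $\tau<D$ by Lemma \ref{lem.a}. By \eqref{eq.v} and $A\ge hI$, there are constants $C,c>0$ such that, up to $\tau$, the drift of $\rho$ is at least $-C$ and $d\langle\rho\rangle/ds\ge c\,(\delta^2-\rho)$. The drift of $\rho^2$ is then at least
$$ -2C\rho+c\,(\delta^2-\rho)\ \ge\ -k\rho^2,\qquad\hbox{where }\ k:=\frac{(2C+c)^2}{4c\,\delta^2}\, . $$
So $e^{ks}\rho_s^2$, stopped at $\tau$, is a bounded submartingale, and $\E(e^{k\tau}\rho_\tau^2)\ge\delta^4$. Hence $\rho_\tau>0$ with positive probability. On this event $\tau=1$, and $(x_1,v_1)\in O$ if $\delta$ was chosen small enough.

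\smallskip
The two sets of initial conditions in $(i)$ are open and non-empty. Assertion 2) follows from $(ii)$ and the Markov property at time $1$.

\bigskip
3) \emph{On $\{D=\infty\}$, the velocity $dx/dt$ converges to a unit vector.}

\smallskip
Set $u:=v/a$, so that $dx/dt=h\,u$. Combine \eqref{eq.v} and \eqref{eq.inv}, noting that $d\langle v,1/a\rangle=-u\,ds$. This gives
\begin{equation}\label{eq.u}
du=-\frac{3R}{2r}\,\frac q{ra}\,\theta\,ds+d\Lambda\,,\qquad\hbox{where}\quad
d\Lambda:=\frac{dM-u\,dM^a}a-\Big(\frac R{2r^2}\,\theta+\frac ha\,u\Big)\frac{ds}a\, .
\end{equation}
By Proposition \ref{pr.sde}, the martingale part of $\Lambda$ has covariation matrix
$$ a^{-2}(A-h\,u\otimes u)\,ds\ \le\ a^{-2}I\,ds\, . $$

We now work on $\{D=\infty\}$. By 1), $h\to1$ and $|v|\ge T\to\infty$, so \eqref{eq.norm} shows that $a\to\infty$ and $|u|\to1$. By Lemma \ref{lem.a}, both $1/a$ and $1/a^2$ are integrable on $[0,\infty[$. Hence $\Lambda$ and $\int\theta\cdot d\Lambda$ have absolutely convergent drifts and bounded brackets, and they converge by (M1).

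The radial component $\theta\cdot u=T/a$ lies in $[-1,1]$. Since $\dot\theta\cdot u=q/(ra)$, it satisfies
$$ d(\theta\cdot u)=\Big(1-\frac{3R}{2r}\Big)\frac q{ra}\,ds+\theta\cdot d\Lambda\, . $$
As $r\to\infty$, this forces
\begin{equation}\label{eq.int}
\int_0^\infty\frac{q_s}{r_s\,a_s}\,ds<\infty\, .
\end{equation}
By \eqref{eq.u}, $u_s$ therefore converges, and its limit $\theta_\infty$ is a unit vector. Thus $dx/dt=h\,u\to\theta_\infty$. Integrating in $t$, which tends to infinity, we get $x_s/t_s\to\theta_\infty$, and then $\theta_s=x_s/|x_s|\to\theta_\infty$. \fin

\bigskip
\centerline{\Large\bf REFERENCES}
\medskip

\begin{description}
\item[{[A-B-J]}] Andersson L., Blue P., Joudioux J. \ {\it Hidden symmetries and decay for the Vlasov equation on the Kerr spacetime.} \ arXiv:1612.09304.

\item[{[B]}] Bigorgne L. \ {\it Decay estimates for the massless Vlasov equation on Schwarzschild spacetimes.} \ arXiv:2006.03579.

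\item[{[D1]}] Dudley R.M. \ {\it Lorentz-invariant Markov processes in relativistic phase space.} \ Arkiv f\"or Matematik 6, 241--268, 1965.

\item[{[D2]}] Dudley R.M. \ {\it Asymptotics of some relativistic Markov processes.} \ Proc. Nat. Acad. Sci. USA 70, 3551--3555, 1973.

\item[{[F-LJ1]}] Franchi J., Le Jan Y. \ {\it Relativistic diffusions.} \ arXiv:math/0403499, 2004.

\item[{[F-LJ2]}] Franchi J., Le Jan Y. \ {\it Relativistic diffusions and Schwarzschild geometry.} \ Comm. Pure Appl. Math. 60, 187--251, 2007; arXiv:math/0410485.

\item[{[I-W]}] Ikeda N., Watanabe S. \ {\it Stochastic differential equations and diffusion processes.} \ North-Holland Kodansha, 1981.

\item[{[R-Y]}] Revuz D., Yor M. \ {\it Continuous martingales and Brownian motion.} \ Third edition, Springer, 1999.

\item[{[S-V]}] Stroock D.W., Varadhan S.R.S. \ {\it On the support of diffusion processes with applications to the strong maximum principle.} \ Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. III, 333--359, 1972.
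\end{description}

\end{document}
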